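\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{clm}{Claim}[thm]
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\iv}[2]{\langle #1,#2\rangle}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}

\title{The path and the complete graph minimise the ratios between numbers of connected induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_k(G)$ count the connected induced subgraphs of $G$ with $k$ vertices. For all $1\leq k\leq\ell\leq n$ we find the minimum of $N_\ell(G)/N_k(G)$ over connected graphs of order $n$: it is attained by the path if $k+\ell\leq n+1$, and by the complete graph otherwise. This strengthens the theorem of Haslegrave and Vince on the average order of a connected induced subgraph, and shows that the path also minimises the median order and the average of every increasing concave function of the order.

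We also prove that $N_k(G)\leq N_\ell(G)$ for $k\leq\ell\leq n-k$ if $G$ is $2$-connected, or if $G$ has minimum degree at least $3$ and $k\geq2$. This is a term-by-term version of a conjecture of Vince recently proved by Chen and Ma.
\end{abstract}

\section{Introduction}
When some nodes of a network fail, the survivors can still communicate exactly when they induce a connected subgraph. We call a nonempty set of vertices with this property a \textit{connected set}. This paper asks how strongly the connected sets of a connected graph can be skewed towards small sizes.

Work on this question has concentrated on the average size. Jamison \cite{Jam83} proved that among trees of order $n$ it is smallest for the path, where it equals $(n+2)/3$. Kroeker, Mol and Oellermann \cite{KMO18} conjectured that the path remains extremal among all connected graphs, and independent proofs were found by Haslegrave \cite{Has22} and Vince \cite{Vin22}.

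Better bounds hold when path-like graphs are excluded. Vince and Wang \cite{VW10} obtained a lower bound of $n/2$ for trees without vertices of degree $2$, and Vince \cite{Vin21} conjectured the same bound for graphs of minimum degree at least $3$. Chen and Ma \cite{CM26} recently proved this conjecture, together with the corresponding statement for $2$-connected graphs.

Less is known about the individual sizes. For trees, the numbers of connected sets of each size were studied by Jamison \cite{Jam87}, and Ralaivaosaona and Wagner \cite{RW18} showed that the size distribution is nearly Gaussian if there are many leaves and no long branchless paths. For general graphs, Brown and Mol \cite{BM18} bounded the number of larger connected sets from above in terms of the number of smaller ones. We give sharp bounds in the opposite direction, for every pair of sizes.

All graphs are finite and simple. Let $N_k(G)$ be the number of connected sets of size $k$ in $G$, let $N(G)=\sum_kN_k(G)$, and let $A(G)=\sum_kkN_k(G)/N(G)$. For the path and the complete graph we have $N_k(P_n)=n+1-k$ and $N_k(K_n)=\binom nk$.

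\begin{thm}\label{main}
Let $G$ be a connected graph of order $n$, and let $1\leq k\leq\ell\leq n$.
\begin{enumerate}
\item[\textup{(a)}] If $k+\ell\leq n$ then $N_\ell(G)-N_k(G)\geq N_\ell(P_n)-N_k(P_n)$.
\item[\textup{(b)}] If $k+\ell\leq n+1$ then $N_\ell(G)/N_k(G)\geq N_\ell(P_n)/N_k(P_n)$.
\item[\textup{(c)}] If $k+\ell\geq n+1$ then $N_\ell(G)/N_k(G)\geq N_\ell(K_n)/N_k(K_n)$.
\end{enumerate}
\end{thm}

To compare this with the bounds on the average, pair size $k$ with size $n-k$ to get
\begin{equation}\label{pairing}
N(G)\bigl(2A(G)-n\bigr)=n+\sum_{1\leq k<n/2}(n-2k)\bigl(N_{n-k}(G)-N_k(G)\bigr).
\end{equation}
By (a), the path minimises every term of this sum, and so
\[A(G)\geq\frac n2-\frac{n-4}{6}\cdot\frac{N(P_n)}{N(G)}.\]
For $n\geq5$ this exceeds $(n+2)/3$ for every connected graph other than the path. Part (b) extends the theorem of Haslegrave and Vince to many other statistics.

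\begin{cor}\label{stats}
Fix a nonincreasing function $\theta:\{1,\ldots,n\}\to(0,\infty)$. For a connected graph $G$ of order $n$, let $X_G$ be the size of a random connected set $S$, chosen with probability proportional to $\theta(\abs S)$. Then
\[\mathbb P(X_G\leq k)\leq\mathbb P(X_{P_n}\leq k)\qquad\text{and}\qquad\mathbb E\,\phi(X_G)\geq\mathbb E\,\phi(X_{P_n})\]
for every $k\leq n/2$ and every nondecreasing concave function $\phi$ on $\{1,\ldots,n\}$. The second inequality is strict unless $\phi$ is constant or $G$ is a path.
\end{cor}

The main theorem of \cite{Has22,Vin22} is the case $\theta=1$, $\phi(j)=j$. The first inequality shows that the path minimises the median. Taking $\theta(j)=(p/(1-p))^j$ corresponds to nodes surviving independently with probability $p\leq1/2$, conditioned on the survivors forming a connected set.

Our second result identifies the only obstruction to the inequality $N_k(G)\leq N_\ell(G)$ in the range of (a). A \textit{thread} is a path in $G$ whose vertices are all cutvertices, whose edges are all bridges, and whose internal vertices all have degree $2$ in $G$. A single cutvertex is a thread.

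\begin{thm}\label{threads}
Let $G$ be a connected graph of order $n$ with no thread on $k$ vertices, where $k\geq1$. Then $N_k(G)\leq N_\ell(G)$ whenever $k\leq\ell\leq n-k$.
\end{thm}

The hypothesis holds for all $k$ if $G$ is $2$-connected, for $k\geq2$ if $G$ is bridgeless, and for $k\geq3$ if $G$ has no cutvertex of degree $2$. In particular, among $2$-connected graphs of order $n$ the ratio $N_\ell/N_k$ is minimised by the cycle if $k+\ell\leq n$ and by the complete graph otherwise. For graphs of minimum degree at least $3$ we can say more.

\begin{thm}\label{degree}
Let $G$ be a connected graph of order $n$ and minimum degree at least $3$. Then $N_k(G)\leq N_\ell(G)$ whenever $2\leq k\leq\ell\leq n-k$. Moreover,
\[N_{n-2}(G)-N_2(G)\geq2\bigl(N_1(G)-N_{n-1}(G)\bigr)\]
unless $G$ consists of two copies of $K_4$ joined by a bridge.
\end{thm}

The case $k=1$ has to be excluded, since $N_1(G)-N_{n-1}(G)$ is the number of cutvertices. Thus for these graphs only the first term of the sum in \eqref{pairing} can be negative. When it is, we have $n\geq7$, and the second term outweighs it (for the exceptional graph, the second and third together do so). Theorems \ref{threads} and \ref{degree} therefore imply the inequality $N(G)(2A(G)-n)\geq n$ of Chen and Ma \cite{CM26} for both of their classes of graphs.

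\section{Proofs}
There are three steps. We first partition the connected sets containing a given vertex into chains centred at or above the middle size. We then do this without a distinguished vertex, for $2$-connected graphs with pendant paths. Finally, we reduce general graphs to these by an identity between generating functions.

A \textit{chain} is a nonempty family $\cA$ of sets $A_0\subset\cdots\subset A_s$ in which each set has one more element than the previous one. Its \textit{top} is $A_s$ and its \textit{weight} is $\wt(\cA)=\abs{A_0}+\abs{A_s}$. We use the following construction of de Bruijn, van Ebbenhorst Tengbergen and Kruyswijk \cite{BTK51}. Let $\cB$ be a chain $B_0\subset\cdots\subset B_t$ with $A_s\cap B_t=\varnothing$, and write $\cA\times\cB=\{A\cup B:A\in\cA,\ B\in\cB\}$. The \textit{hook} of this product is the chain
\[A_0\cup B_0,\ \ldots,\ A_0\cup B_t,\ A_1\cup B_t,\ \ldots,\ A_s\cup B_t.\]
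Removing it leaves $(\cA\setminus\{A_0\})\times(\cB\setminus\{B_t\})$. Repeating this gives the \textit{standard partition} of $\cA\times\cB$, in which every chain has weight $\wt(\cA)+\wt(\cB)$ and every top contains $A_s$.

In the first lemma we apply this construction repeatedly, letting each chain determine which vertex is considered next. The set $W$ below is borrowed from the proofs of the local bound on the average in \cite[Lemma 2]{Has22} and \cite[Theorem 3.1]{Vin22}.

\begin{lem}\label{extend}
Let $G$ be a graph, let $D\subseteq V(G)$, and let $\cA$ be a chain of connected sets with top $T\subseteq D$. Suppose that every component of $G-D$ has a neighbour in $T$. Then the connected sets $S$ with $S\cap D\in\cA$ can be partitioned into chains of weight at least $\wt(\cA)+\abs{G-D}$ whose tops contain $T$.
\end{lem}
\begin{proof}
We use induction on $\abs{G-D}$, there being nothing to prove if $D=V(G)$. Let $A$ be the smallest member of $\cA$ with a neighbour outside $D$, let $u$ be such a neighbour, and let $\cA'$ be the part of $\cA$ from $A$ upwards. Let $W$ consist of $u$ and all components of $G-D-u$ with no neighbour in $T$. Each of these components is adjacent to $u$, so $W$ is connected.

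Apply the induction hypothesis to $G[W]$, with $\{u\}$ as both the set $D$ and the only member of the chain. This partitions the connected subsets of $W$ containing $u$ into chains of weight at least $\abs W+1$. The chain starting at $\{u\}$ must end at $W$. Add $\varnothing$ to it, call the result $\cB_0$, and call the other chains $\cB_1,\ldots,\cB_r$.

Let $S$ be connected with $S\cap D\in\cA$. If $S\cap D\notin\cA'$ then $S\subseteq D$. Otherwise, since there are no edges from $W\setminus\{u\}$ to $S\setminus W$, the set $S\cap W$ is either empty or a connected set containing $u$. The possible values of $S\cap(D\cup W)$ are therefore the members of $\cA\setminus\cA'$ and of the products $\cA'\times\cB_i$, all of which are connected.

Take the standard partition of each product, and extend the hook of $\cA'\times\cB_0$, which starts at $A$, downwards by $\cA\setminus\cA'$. Each resulting chain has weight at least $\wt(\cA)+\abs W$ and has a top containing $T$. Every component of $G-(D\cup W)$ has a neighbour in $T$, so we finish by applying the induction hypothesis to each of these chains, with $D\cup W$ in place of $D$.
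\end{proof}

It will be convenient to record sizes by polynomials. Write $\iv ab=x^a+\cdots+x^b$, with $\iv a{a-1}=0$. Call a polynomial \textit{$d$-heavy} if it is a nonnegative linear combination of polynomials $\iv ab$ with $0\leq a\leq b$ and $a+b\geq d$. By the standard partition, the product of a $d$-heavy and an $e$-heavy polynomial is $(d+e)$-heavy. A polynomial $\sum_jp_jx^j$ with nonnegative coefficients is $d$-heavy if and only if
\begin{equation}\label{heavy}
p_k\leq p_\ell\quad\text{whenever }0\leq k\leq\ell\text{ and }k+\ell\leq d.
\end{equation}
Necessity is clear. For sufficiency, subtract $(p_k-p_{k-1})\iv k{d-k}$ for each $0\leq k\leq d/2$, where $p_{-1}=0$; this leaves a nonnegative combination of monomials of degree greater than $d/2$.

Let $Z(G)=\sum_kN_k(G)x^k$. For a vertex $v$ of a connected graph $G$ of order $m+1$, let $f(G;v)$ be the sum of $x^{\abs S-1}$ over the connected sets $S$ containing $v$. Lemma \ref{extend} with $D=\{v\}$ partitions these sets into chains of weight at least $\abs G+1$, and one of them must run from $\{v\}$ to $V(G)$. Hence
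\begin{equation}\label{rooted}
f(G;v)=\iv0m+g(G;v),
\end{equation}
where $g(G;v)$ is $m$-heavy and has no terms of degree $0$ or $m$. If $v$ has degree at least $2$ then some chain starts at size $2$, and so $g(G;v)-\iv1{m-1}$ is also $m$-heavy.

A connected graph $G$ can be built from any connected induced subgraph $H$ by adding one vertex at a time while staying connected. The new connected sets at each step are those containing the new vertex, so \eqref{rooted} gives
\begin{equation}\label{monotone}
N_\ell(G)-N_k(G)\geq N_\ell(H)-N_k(H)\quad\text{whenever }k\leq\ell\text{ and }k+\ell\leq\abs H.
\end{equation}
The same process gives the known bound $N_k(G)\geq\abs G+1-k$ (see \cite{BM18}).

We turn to the second step. A \textit{leg} of $G$ is a component of $G-v$, for some vertex $v$ of degree at least $3$, which together with $v$ induces a path ending at $v$. Distinct legs are disjoint. Let $Z^*(G)$ be the sum of $x^{\abs S}$ over the connected sets $S$ not contained in a leg. Call $G$ \textit{basic} if it is obtained either from a $2$-connected graph by attaching at most one leg at each vertex, or from a single vertex by attaching three legs. For graphs of order $n$ we use the $n$-heavy polynomials
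\[Q_L=\iv0{L+1}\iv0{n-L-1}.\]
When $k$ and $\ell$ are fixed, $\Delta(p)$ denotes the coefficient of $x^\ell$ in $p$ minus that of $x^k$.

\begin{lem}\label{basic}
Let $G$ be a basic graph of order $n$, and let $1\leq k\leq\ell\leq n-k$. Then $\Delta(Z^*(G))\geq0$. If $G$ has a leg with $L$ vertices, then $\Delta(Z^*(G))\geq\Delta(Q_L)$.
\end{lem}
\begin{proof}
Suppose first that $G$ is a vertex with three legs, of orders $L$, $b$ and $c$, and put $m=b+c$. Then $Z^*(G)=\iv1{L+1}\iv0b\iv0c$. The polynomial $\iv0b\iv0c-\iv0m-\iv1{m-1}$ is $m$-heavy, and
\[\iv1{L+1}\bigl(\iv0m+\iv1{m-1}\bigr)=Q_L+\iv2{L+1}\iv1{m-1}-1-x.\]
Thus $Z^*(G)-Q_L+1+x$ is $n$-heavy. This suffices, since $\Delta(1+x)\leq0$.

Now suppose that $G$ is obtained from a $2$-connected graph $B$. Let $\cF$ be the family of connected sets meeting $B$; these are the sets counted by $Z^*(G)$. For $v\in V(B)$, let $W_v$ consist of $v$ and its leg, if any, and let $\cW_v$ be the chain of initial segments $\varnothing,\{v\},\ldots,W_v$ of this path. Note that $S\cap W_v\in\cW_v$ for all $S\in\cF$.

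\begin{clm}\label{unrooted}
Let $D$ be a union of sets $W_v$, with $t=\abs D\geq2$. Let $\cA$ be a chain $\varnothing=A_0\subset A_1\subset\cdots\subset A_t=D$ whose nonempty members lie in $\cF$. Let $H$ be the vertex set of a union of components of $G-D$, each of which has a neighbour in $A_1$. Then
\[\cF(\cA,H)=\{S\in\cF:S\subseteq D\cup H,\ S\cap D\in\cA\}\]
can be partitioned into chains of weight at least $\abs{D\cup H}$ whose tops contain $A_{t-1}$, and one of which runs from $A_1$ to $D\cup H$.
\end{clm}
\begin{poc}
Put $m=\abs{D\cup H}$. Any member of $\cF(\cA,H)$ of size $m-1$ misses at most one vertex of $D$, so contains $A_{t-1}$.

We first show that the last requirement can be arranged once the others hold. The chain starting at $A_1$ reaches size at least $m-1$. If it does not contain $D\cup H$, move that set to it from the chain which does. The latter chain had weight at least $m+1$, so it either disappears or still has weight at least $m$, and its new top contains $A_{t-1}$.

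We obtain the other requirements by induction on $\abs H$. If $H=\varnothing$, use the single chain $\cA\setminus\{\varnothing\}$.

Suppose that $H$ is a single component. Choose $u\in H$ adjacent to $A_1$; necessarily $u\in V(B)$ and $W_u\subseteq H$. Put $D'=D\cup W_u$ and $H'=H\setminus W_u$. Every component of $G[H']$ is adjacent to $u$, since $H$ is connected, and also has a neighbour in $D$, since $B-u$ is connected. Each $S\in\cF(\cA,H)$ has $S\cap D'\in\cA\times\cW_u$, and every nonempty member of this product lies in $\cF$. Take its standard partition. The hook $\cA'$ runs from $\varnothing$ through $\{u\}$ to $D'$, and its penultimate member contains $A_{t-1}$, so the induction hypothesis gives a suitable partition of $\cF(\cA',H')$. Every other chain has weight $\abs{D'}$ and a top containing $D$. Applying Lemma \ref{extend} to these chains, with the graph $G[D\cup H]$ and the set $D'$, deals with the remaining sets.

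Otherwise, write $H$ as the disjoint union of two nonempty unions of components $H_1$ and $H_2$, and put $D'=D\cup H_1$. If $S\in\cF(\cA,H)$ then $S\cap D'$ is empty or belongs to $\cF(\cA,H_1)$. Indeed, either $S$ misses $D$ and lies within one of $H_1,H_2$, or $S\cap D\in\cF$ and every vertex of $S\cap H_1$ is joined to $S\cap D$ within $S\cap D'$.

Partition $\cF(\cA,H_1)$ using the induction hypothesis, and let $\cA'$ be the chain from $A_1$ to $D'$ with $\varnothing$ added. Its penultimate member contains $A_{t-1}$, so the induction hypothesis also gives a suitable partition of $\cF(\cA',H_2)$. Every other chain has weight at least $\abs{D'}$ and a top containing $A_{t-1}$, which contains $A_1$ because $t\geq2$. Lemma \ref{extend} therefore applies to these chains, again with the graph $G[D\cup H]$ and the set $D'$, and deals with the remaining sets.
\end{poc}

Let $v$ be any vertex of $B$, put $L=\abs{W_v}-1$, and let $u$ be a neighbour of $v$ in $B$. Let $\cA$ be the hook of $\cW_v\times\cW_u$, and let $H=V(G)\setminus(W_v\cup W_u)$. Since $B-v$ is connected, every component of $G[H]$ is adjacent to $u$. By the claim, the contribution of $\cF(\cA,H)$ to $Z^*(G)$ is $\iv1n$ plus an $n$-heavy polynomial.

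The other members of $\cF$ are the connected sets containing $v$ but not the last vertex $z$ of the path $W_u$. They contribute $\iv1{L+1}f(G';v)$, where $G'$ is the connected graph of order $n-L-1$ obtained by deleting $z$ and $W_v\setminus\{v\}$. Since
\[\iv1n+\iv1{L+1}\iv0{n-L-2}=Q_L-1,\]
it follows from \eqref{rooted} that $Z^*(G)-Q_L+1$ is $n$-heavy. This gives both assertions.
\end{proof}

For the third step we cut at cutvertices and bridges, as Chen and Ma \cite{CM26} also do. We replace the discarded side by a path, which keeps the order fixed. A \textit{splitting} of $G$ expresses it as the union of a path $R$ from $u_1$ to $u_2$ and two connected graphs $G_1,G_2$, such that
\begin{itemize}
\item $G_i$ meets $R$ only in $u_i$, and $G_1-u_1$ and $G_2-u_2$ are disjoint; and
\item $u_i$ has degree at least $2$ in $G_i$, for $i=1,2$.
\end{itemize}
We allow $u_1=u_2$. Note that $R$ is a thread. Write $q=\abs R$, $m_i=\abs{G_i}-1$ and $g_i=g(G_i;u_i)$, so that $G$ has order $n=m_1+m_2+q$. Let $G_1^+$ be obtained from $G_1$ by attaching a leg of order $m_2+q-1$ at $u_1$, and define $G_2^+$ symmetrically. Both have order $n$. The legs of $G_i^+$ are the new leg and the legs of $G$ lying in $G_i-u_i$, and every leg of $G$ arises in this way. Finally, put $\eps(G)=N_{n-1}(G)-2$.

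\begin{lem}\label{split}
A connected graph with no splitting is a path or is basic. For any splitting of a graph $G$ of order $n$ we have
\begin{align}
Z(G)&=Z(G_1^+)+Z(G_2^+)-Z(P_n)+x^qg_1g_2,\label{splitZ}\\
Z^*(G)&=Z^*(G_1^+)+Z^*(G_2^+)+Z(R^\circ)+x^qg_1g_2-x^q\iv0{m_1}\iv0{m_2},\label{splitstar}
\end{align}
where $R^\circ=R-\{u_1,u_2\}$. Moreover, $\eps(G)=\eps(G_1^+)+\eps(G_2^+)$, and $\eps(G_i^+)$ is the coefficient of $x^{m_i-1}$ in $g_i$, which is positive.
\end{lem}
\begin{proof}
Suppose that $G$ is connected, is not a path, and has no splitting. If some bridge had neither end in a leg, extending it in both directions through vertices of degree $2$ would give the path $R$ of a splitting. So deleting all legs leaves a connected bridgeless graph. If this is a single vertex then $G$ has exactly three legs, since four would give a splitting with $q=1$. Otherwise its blocks are $2$-connected. A vertex lying in two of them, or carrying two legs, would again give a splitting with $q=1$. Hence $G$ is basic.

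Given a splitting, put $f_i=f(G_i;u_i)$. Classifying connected sets by which of $u_1,u_2$ they contain gives
\[Z(G)=Z(G_1-u_1)+Z(G_2-u_2)+Z(R^\circ)+\iv1{q-1}(f_1+f_2)+x^qf_1f_2.\]
The same formula applies to $G_1^+$, $G_2^+$ and $P_n$, on replacing one or both of the $G_i$ by a path and the corresponding $f_i$ by $\iv0{m_i}$. In $Z(G)-Z(G_1^+)-Z(G_2^+)+Z(P_n)$ everything cancels except the last terms, which give \eqref{splitZ}. Subtracting the contributions of the legs, and using
\[Z(P_n)=Z(P_{m_1+q-1})+Z(P_{m_2+q-1})-Z(R^\circ)+x^q\iv0{m_1}\iv0{m_2},\]
gives \eqref{splitstar}.

The polynomial $x^qg_1g_2$ has degree at most $n-2$, so \eqref{splitZ} shows that $\eps$ is additive. The non-cutvertices of $G_i^+$ are the end of the new leg and the vertices $z\neq u_i$ of $G_i$ with $G_i-z$ connected. The latter are counted by the coefficient of $x^{m_i-1}$ in $f_i$, so $\eps(G_i^+)$ is the corresponding coefficient of $g_i$. It is positive because $g_i-\iv1{m_i-1}$ is $m_i$-heavy.
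\end{proof}

The results stated in the introduction follow from these three lemmas.

\begin{proof}[Proof of Theorem \ref{main}]
For (a), by \eqref{monotone} we may pass to a connected induced subgraph and assume $k+\ell=n$. We must show that $\Delta(Z(G))\geq\Delta(Z(P_n))=-(n-2k)$. If $G$ has a splitting, this follows from \eqref{splitZ} by induction on $\eps(G)$, since $x^qg_1g_2$ is $n$-heavy. It is trivial for the path, so suppose $G$ is basic.

By Lemma \ref{basic} we have $\Delta(Z(G))\geq\sum\Delta(Z(P_L))$, where $L$ runs over the orders of the legs. A leg with $L<k$ contributes $0$, and any other leg contributes $-\min\{n-2k,L+1-k\}$. Let there be $s$ legs of the latter kind. If $s\leq1$ we are done. If $s\geq2$ and these legs have at most $n-s$ vertices in total, then the sum of $L+1-k$ over them is at most $n-sk\leq n-2k$. The only other possibility is that $G$ is a vertex with three legs and $s=3$. The sum is then $n+2-3k$, which is at most $n-2k$ if $k\geq2$, while for $k=1$ we have $\Delta(Z(G))=3-n$ directly. This proves (a).

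For (c), put $j=k+\ell-n$, so that $1\leq j\leq k$. Fix a set $J$ of $j$ vertices, choose $v\in J$, and let $Y=J\setminus\{v\}$. Define a connected graph $G'$ on $V(G)\setminus Y$ by joining two vertices if $G$ has a path between them whose internal vertices, if any, all lie in $Y$. By Lemma \ref{extend}, the connected sets of $G'$ containing $v$ can be partitioned into chains of weight at least $n-j+2$. Adding $Y$ to every set gives disjoint chains of weight at least $n+j=k+\ell$, which cover all connected sets of $G$ containing $J$.

If such a chain contains a $k$-set $S$ that is connected in $G$, then it also contains an $\ell$-set $T\supseteq S$. Since $T\setminus Y$ is connected in $G'$, it lies in one component of $G[T]$. This component contains $v$, hence $S$, and hence $Y$, so $T$ is connected in $G$. Thus $J$ lies in at least as many connected $\ell$-sets as connected $k$-sets. Summing over $J$ gives
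\[\binom kjN_k(G)\leq\binom\ell jN_\ell(G).\]
Equality holds for $K_n$, because $\binom{n-j}{k-j}=\binom{n-j}{\ell-j}$, and (c) follows.

If $k+\ell=n+1$ then (b) is the same statement as (c), both bounds being $k/\ell$. If $k+\ell\leq n$ then (a) gives
\[\frac{N_\ell(G)}{N_k(G)}\geq1-\frac{\ell-k}{N_k(G)}\geq1-\frac{\ell-k}{n+1-k}=\frac{N_\ell(P_n)}{N_k(P_n)}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{stats}]
Write $j'=n+1-j$ and $h=\lfloor(n+1)/2\rfloor$. We prove that $\mathbb E\,\phi(X_G)\geq\mathbb E\,\phi(X_{P_n})$ whenever $\phi$ is nondecreasing and $\phi(j)+\phi(j')$ is nondecreasing for $1\leq j\leq h$. This covers nondecreasing concave functions, and also the indicator function of $\{k+1,\ldots,n\}$ for $k\leq n/2$.

By Theorem \ref{main}(b) and \eqref{heavy}, the polynomial $\sum_{j=1}^nx^jN_j(G)/N_j(P_n)$ is $(n+1)$-heavy. So the distribution of $X_G$ is a mixture of the distributions of $X_{P_n}$ conditioned on events $a\leq X_{P_n}\leq b$, where $1\leq a\leq b\leq n$ and $a+b\geq n+1$. Let $M(a,b)$ be the mean of $\phi(X_{P_n})$ given such an event. It suffices to show that $M(a,b)\geq M(1,n)$.

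The probabilities $w_j=\mathbb P(X_{P_n}=j)$ are strictly decreasing. For $j\leq h$, the mean of $\phi(X_{P_n})$ given $X_{P_n}\in\{j,j'\}$ is
\[\mu_j=\frac{\phi(j)+\phi(j')}2-\frac{\phi(j')-\phi(j)}2\cdot\frac{w_j-w_{j'}}{w_j+w_{j'}}.\]
Both factors of the last term are nonnegative and nonincreasing in $j$, so $\mu_1\leq\cdots\leq\mu_h$. Put $c=\min\{a,h\}$. Then $c\leq a$ and $c'\leq b$, so $M(a,b)\geq M(c,c')$. Also $M(c,c')\geq M(1,n)$, since the pairs $\{j,j'\}$ which have been discarded are those with the smallest means.

If $G$ is not a path, it is a cycle or has a spanning tree with at least three leaves, so $n\geq3$ and $N_{n-1}(G)>N_{n-1}(P_n)$. As $N_n(G)=N_n(P_n)$, the mixture then involves some $(a,b)\neq(1,n)$, for which $c\geq2$. If $\phi$ is concave and nonconstant then $\phi(2)>\phi(1)$, so $\mu_2>\mu_1$ and $M(c,c')>M(1,n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threads}]
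Fix $n$, $k$ and $\ell$; we may assume $k<\ell$. Then $k\leq n-2$, so $P_n$ has a thread on $k$ vertices and $G$ is not a path. Every splitting of $G$ has $q<k$. Every leg of $G$ has fewer than $k$ vertices, so $\Delta(Z(G))=\Delta(Z^*(G))$. It is therefore enough to show that both conclusions of Lemma \ref{basic} hold for every connected graph $G\neq P_n$ of order $n$ whose splittings all have $q<k$, with no restriction on its legs.

We use induction on $\eps(G)$. By Lemmas \ref{basic} and \ref{split} we may assume that $G$ has a splitting. The path of any splitting of $G_i^+$ lies in $G_i$ and is also the path of a splitting of $G$, so the induction hypothesis applies to $G_1^+$ and $G_2^+$. Using the new leg of $G_2^+$, we get
\[\Delta(Z^*(G_2^+))\geq\Delta\bigl(\iv0{m_1+q}\iv0{m_2}\bigr).\]
Since each $g_i-\iv1{m_i-1}$ is $m_i$-heavy, we also have $\Delta(x^qg_1g_2)\geq\Delta(x^q\iv1{m_1-1}\iv1{m_2-1})$. As $\Delta(Z(R^\circ))=0$, equation \eqref{splitstar} yields
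\begin{align*}
\Delta(Z^*(G))-\Delta(Z^*(G_1^+))&\geq\Delta\bigl(\iv0{q-1}\iv0{m_2}+x^q\iv1{m_1-1}\iv1{m_2-1}\bigr)\\
&=\Delta\bigl((1+x)\iv0{q-1}\bigr)+\Delta\bigl(\iv1{m_1+q-1}\iv1{m_2-1}\bigr),
\end{align*}
where we used $\iv0{m_2}=1+x+x\iv1{m_2-1}$. In the last line the first polynomial has degree $q<k$ and the second is $n$-heavy. Hence $\Delta(Z^*(G))\geq\Delta(Z^*(G_1^+))$, and by symmetry $\Delta(Z^*(G))\geq\Delta(Z^*(G_2^+))$. Every leg of $G$ is a leg of $G_1^+$ or $G_2^+$, so this completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
Let $\gamma=N_1(G)-N_{n-1}(G)$ be the number of cutvertices. If $\gamma=0$ then everything follows from Theorem \ref{threads}, so assume $\gamma\geq1$, which forces $n\geq7$. Theorem \ref{threads} still covers all cases with $k\geq3$.

An endblock of $G$, together with one further neighbour of its cutvertex, induces a connected graph $H$ with at least five vertices and only one cutvertex. Theorem \ref{threads} gives $N_2(H)\leq N_3(H)$. By \eqref{monotone}, we get $N_2(G)\leq N_3(G)\leq N_\ell(G)$ for $3\leq\ell\leq n-3$.

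It remains to consider $k=2$ and $\ell=n-2$. Starting with $G$, repeatedly replace a graph that has a splitting by the two graphs $G_1^+,G_2^+$. By Lemma \ref{split} this ends with $s\geq2$ basic graphs; let their values of $\eps$ be $\eps_1,\ldots,\eps_s\geq1$. Throughout the process all vertices outside legs have degree at least $3$, so each of the $s-1$ splittings has $q\leq2$. For such a splitting $R^\circ$ is empty, and
\[\Delta(x^qg_1g_2)=\eps(G_1^+)\eps(G_2^+),\qquad\Delta\bigl(x^q\iv0{m_1}\iv0{m_2}\bigr)=3-(3-q)=q.\]
Since $G$ has no legs and $\eps$ is additive, \eqref{splitstar} and Lemma \ref{basic} give
\begin{equation}\label{second}
N_{n-2}(G)-N_2(G)\geq\sum_{i<j}\eps_i\eps_j-\sum q,
\end{equation}
where the last sum is over the splittings used.

The $s$ basic graphs have $2(s-1)$ legs in total, and each has at least one. Every cutvertex of $G$ carries a leg in one of them, so $\gamma\leq2(s-1)$. A basic graph with $\eps=1$ is obtained from a single vertex or from a triangle, and by the degree condition it has three legs. Hence at most $(s-2)/2$ of the $\eps_i$ equal $1$.

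If $s\geq3$, at least three of the $\eps_i$ are therefore at least $2$, and the right-hand side of \eqref{second} is at least
\[12+6(s-3)-2(s-1)=4(s-1)\geq2\gamma.\]
If $s=2$, then $\eps_1,\eps_2\geq2$ and $G$ consists of two $2$-connected graphs, of orders $\eps_1+2$ and $\eps_2+2$, which share a vertex or are joined by a bridge. Now $\gamma=q$, and $\eps_1\eps_2-q\geq2q$ unless $q=\eps_1=\eps_2=2$. In that case $G$ is two copies of $K_4$ joined by a bridge. Its numbers $N_1,\ldots,N_8$ are $8,13,14,17,20,15,6,1$, so $N_2\leq N_6$ still holds.
\end{proof}

\section{Final remarks}
The length of thread in Theorem \ref{threads} is best possible. If $G$ is a complete graph with one leg of order $k$ attached, and $n>2k$, then
\[Z(G)=\iv0{k+1}(1+x)^{n-k-1}-1+Z(P_k).\]
The first term has symmetric coefficients, so $N_k(G)=N_{n-k}(G)+1$, although the longest thread has only $k$ vertices.

We have found the minimum of $N_\ell/N_k$ for all $k\leq\ell$ over connected graphs and over $2$-connected graphs. For $\kappa$-connected graphs, averaging Theorem \ref{main}(c) over all ways of deleting $\kappa-1$ vertices shows that the complete graph is extremal whenever $k+\ell\geq n+2-\kappa$. (If $\ell>n+1-\kappa$ this is immediate, as every $\ell$-set is connected.) For $\kappa\geq3$ we do not know which graphs take the place of the path and the cycle when $k+\ell$ is smaller.

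Chen and Ma \cite{CM26} also determine, under additional conditions, the graph minimising $A(G)$ among those of a given order and a given minimum degree at least $3$. Our results do not settle that problem in general.

\end{document}
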